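\documentclass[12pt,oneside]{amsart}
\usepackage{amsmath}

\title[]{Explicit divergent normal forms at an elliptic CR singular point}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\cc}{{\bf C}}
\newcommand{\zz}{{\bf Z}}
\newcommand{\qq}{{\bf Q}}
\newcommand{\ov}{\overline}
\newcommand{\pd}{\partial}
\newcommand{\la}{\lambda}
\newcommand{\om}{\omega}
\newcommand{\Om}{\Omega}
\newcommand{\var}{\varphi}

\begin{document}

\begin{abstract}
Gong and Stolovitch found a real analytic submanifold of $\cc^6$ with a non-resonant elliptic CR singularity whose reversible map $\sigma$ has no convergent Poincar\'e-Dulac normal form. We give a short, self-contained proof of this theorem. Our $\sigma$ is the time-one map of an explicit vector field, and two substitutions give its normal form in closed form. The proof uses no iteration and no arithmetic condition beyond non-resonance. It applies to all non-resonant elliptic Bishop invariants, and a variant gives examples in $\cc^4$, which answers a question of Gong and Stolovitch.
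\end{abstract}

\maketitle
\tableofcontents

\section{Introduction and main results}

\subsection{Introduction}
Bishop~\cite{Bi65} attached an invariant $\gamma\geq0$ to a non-degenerate complex tangent of a real surface in $\cc^2$. For real analytic surfaces with $\gamma\neq0$, Moser and Webster~\cite{MW83} turned the holomorphic classification into a problem about a pair of involutions and their composition $\sigma$. When $0<\gamma<1/2$, they brought $\sigma$ to a normal form by a convergent transformation.

Gong and Stolovitch~\cite{GS14} developed this theory for $2p$-dimensional submanifolds of $\cc^{2p}$ whose tangent space at one point is a complex $p$-plane. They discovered that for $p=3$ it can happen that \emph{every} normal form of $\sigma$ diverges. This theorem, the first one announced in the abstract of~\cite{GS14}, is the subject of the present paper. It was published in~\cite{GS19} and is Theorem~10.12 of the survey~\cite{GS26}. The convergence theorems of~\cite{GS14}, published in~\cite{GS16}, are independent of it and are not treated here.

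For Hamiltonian systems, P\'erez-Marco~\cite{PM03} proved that, for a given quadratic part, the Birkhoff normal form either always converges or generically diverges. Gong~\cite{Go12} constructed divergent examples with Liouville frequencies. Krikorian~\cite{Kr22} proved generic divergence for symplectic maps, and Fayad~\cite{Fa23} gave explicit Hamiltonians with divergent normal form for all non-resonant frequencies. These results concern one series, which is unique because the changes of coordinates are symplectic. In the CR problem all formal changes of coordinates are allowed, and an infinite-dimensional family of normal forms must be shown to diverge.

\subsection{Basic invariants}
We consider germs of real analytic submanifolds
\begin{equation}\label{M}
M\subset\cc^{2p}\colon\quad z_{p+j}=E_j(z',\ov{z'})=|z_j|^2+\gamma_j(z_j^2+\ov z_j^2)+O(3),\quad 1\leq j\leq p,
\end{equation}
where $z'=(z_1,\dots,z_p)$ and $0<\gamma_j<1/2$. The complex tangent at the origin is then of \emph{pure elliptic} type. The complexification of $M$ has coordinates $(z',w')\in\cc^{2p}$, and it carries the maps
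$$
\pi_1(z',w')=(z',E(z',w')),\qquad \rho_0(z',w')=(\ov{w'},\ov{z'}).
$$
A \emph{deck transformation} is a germ of biholomorphism $F$ at the origin with $\pi_1\circ F=\pi_1$. Since no $\gamma_j$ vanishes, $M$ satisfies condition~B of~\cite{GS14}, and the standing hypothesis of that paper reduces to the following.

\medskip
\noindent{\bf Condition D.} {\it The map $\pi_1$ has $2^p$ deck transformations.}
\medskip

Under this condition exactly $p$ deck transformations $\tau_{11},\dots,\tau_{1p}$ have a hypersurface as fixed-point set, and one defines
$$
\tau_1=\tau_{11}\cdots\tau_{1p},\qquad\tau_2=\rho_0\tau_1\rho_0,\qquad\sigma=\tau_1\tau_2 .
$$
The eigenvalues of $\sigma$ are $\mu_j^{\pm1}$, where
\begin{equation}\label{mu}
\gamma_j=(\la_j+\la_j^{-1})^{-1},\qquad\la_j>1,\qquad\mu_j=\la_j^2=e^{\om_j},\qquad\om_j>0.
\end{equation}
For our examples these facts will be seen directly. One says that $M$, or $(\gamma_1,\dots,\gamma_p)$, is \emph{non-resonant} if $\mu^Q\neq1$ for all $Q\in\zz^p\setminus\{0\}$. Equivalently, $\om_1,\dots,\om_p$ are linearly independent over $\qq$. A \emph{Poincar\'e-Dulac normal form} of $\sigma$ is any map $\Psi^{-1}\sigma\Psi$ that commutes with its linear part, where $\Psi$ is an invertible formal map fixing the origin.

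\subsection{Divergence of normal forms}
The result to be reproved is \cite[Theorem 1.4]{GS14}.

\begin{thm}[Gong-Stolovitch]\label{GS}
Some non-resonant real analytic submanifold of $\cc^6$ with pure elliptic complex tangent satisfies condition {\rm D} and has a map $\sigma$ whose Poincar\'e-Dulac normal forms all diverge.
\end{thm}

We obtain it in a stronger form.

\begin{thm}\label{main}
Let $p\geq2$ and let $(\gamma_1,\dots,\gamma_p)\in(0,1/2)^p$ be non-resonant. Then there is a real analytic submanifold \eqref{M} satisfying condition {\rm D} such that no Poincar\'e-Dulac normal form of its map $\sigma$ converges.
\end{thm}

Whether an example exists for $p=2$ was asked in the introduction of~\cite{GS19}. By~\cite{MW83}, there is none for $p=1$.

The only earlier proof of Theorem~\ref{GS} known to us is the one in section~6 of~\cite{GS14} and~\cite{GS19}. There $\sigma$ is the limit of an inductive sequence of perturbations. Its coefficients are estimated through two interlaced sequences of normalizations, and then through a further normalization that makes the normal form unique. Finally, Liouville eigenvalues are constructed so that one product of two small divisors dominates all other terms.

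We choose $\sigma$ so that there are no other terms. We start from a vector field that is triangular, hence can be normalized by a formula, and divide it by a function. The division only divides the frequencies by an average of that function. For $p=3$ the resulting normal form is $\xi_j'=e^{\Om_j}\xi_j$, $\eta_j'=e^{-\Om_j}\eta_j$, where $\zeta_j=\xi_j\eta_j$ and
$$
\Om=\frac{(\om_1-\zeta_1,\ \om_2+\zeta_2,\ \om_3)}{1+\zeta_3+A(\zeta_1,\zeta_2)},\qquad
A=\sum_{n\geq1}\frac{\zeta_1^{k_n}\zeta_2^n}{(\delta_n-k_n\zeta_1-n\zeta_2)^2}.
$$
Here $0<\delta_n\leq\om_1$ and $k_n\to\infty$. The terms of $A$ have non-negative coefficients and their poles accumulate at the origin, so $A$ diverges. Moreover, $A$ can be recovered from any other normal form by operations that preserve convergence.

Several ingredients come from earlier work. The construction of a submanifold from invariant functions of involutions is that of~\cite{MW83} and~\cite{GS14}. That divergence should come from a product of two divisors is an idea of~\cite{Go12} and~\cite{GS14}. From Fayad~\cite{Fa23} (see also~\cite{EFK15}) we borrow the device of letting a frequency depend on a first integral, so that exact resonances accumulate at the origin. Series like $A$ go back to Poincar\'e~\cite[\S119]{Po93}; their relation to Birkhoff normal forms is discussed in~\cite{GvS26}. The treatment of time changes and skew products by a cohomological equation is classical on tori~\cite{Ko53,Fu61}, and Lemma~\ref{all} is a standard fact. What we add is the choice of vector fields for which the normal form is exactly computable and the divergent series is a conjugacy invariant. Everything that we use is proved below.

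Sections~\ref{secreal} and~\ref{secformal} contain three short lemmas. The proof of Theorem~\ref{GS} is completed in section~\ref{secdiv}. Section~\ref{secfour} is needed only for $p=2$.

\subsection{Notation}
We fix non-resonant $\gamma_j$, with $\la_j,\mu_j,\om_j$ as in \eqref{mu}. On $\cc^{2p}$ we use coordinates $(\xi,\eta)$, and $\zeta=(\xi_1\eta_1,\dots,\xi_p\eta_p)$. Let $J_j$ interchange $\xi_j$ and $\eta_j$, and put
$$
J=J_1\cdots J_p,\qquad\rho(\xi,\eta)=(\ov\eta,\ov\xi),\qquad S\colon\xi_j'=\mu_j\xi_j,\quad\eta_j'=\mu_j^{-1}\eta_j.
$$
For a $p$-tuple $\alpha$ of formal series in $\zeta$ with $\alpha(0)=\om$, define
$$
Y_\alpha=\sum_j\alpha_j(\zeta)(\xi_j\pd_{\xi_j}-\eta_j\pd_{\eta_j}),\qquad
N_\alpha\colon\xi_j'=e^{\alpha_j(\zeta)}\xi_j,\quad\eta_j'=e^{-\alpha_j(\zeta)}\eta_j.
$$
Thus
\begin{equation}\label{Y}
Y_\alpha(\xi^P\eta^Q)=\bigl((P-Q)\cdot\alpha(\zeta)\bigr)\,\xi^P\eta^Q .
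\end{equation}
In particular $Y_\alpha$ annihilates all series in $\zeta$.

A formal vector field $X$ vanishing at $0$ acts on each finite-dimensional algebra of jets, and exponentiating this action defines a formal map $\exp X$. If $X$ is holomorphic, this is its time-one map. We have $\exp Y_\alpha=N_\alpha$. We write $\Phi^*Z=Y$ if $Y(x\circ\Phi)=(Zx)\circ\Phi$ for each coordinate function $x$. In that case $\exp Y=\Phi^{-1}(\exp Z)\Phi$. Note that $J^*Y_\alpha=-Y_\alpha$.

The \emph{average} of a series $h=\sum h_{PQ}\xi^P\eta^Q$ is $[h]=\sum h_{PP}\zeta^P$. Averaging commutes with multiplication by series in $\zeta$. Finally, $F\prec G$ means that each coefficient of $G$ is at least the modulus of the corresponding coefficient of $F$.

\section{Reversible vector fields and real submanifolds}\label{secreal}

In this section we reduce Theorem~\ref{main} to the construction of a vector field.

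\begin{defn}
A germ of holomorphic vector field $X=Y_\om+O(2)$ at $0\in\cc^{2p}$ is \emph{admissible} if its Taylor coefficients are real and $J^*X=-X$.
\end{defn}

\begin{lemma}\label{real}
For each admissible $X$, there is a real analytic submanifold \eqref{M} satisfying condition {\rm D} whose $\sigma$ is holomorphically conjugate to $\exp X$.
\end{lemma}

\begin{proof}
Let $g^t$ be the flow of $X$ for real $t$. By admissibility,
\begin{equation}\label{rev}
Jg^tJ=g^{-t}=\rho g^t\rho .
\end{equation}
Put $c_j=\gamma_j^{-1}-4\gamma_j>0$ and
$$
\pi(\xi,\eta)=\bigl(i(\xi+\eta),\,c_1\zeta_1,\dots,c_p\zeta_p\bigr).
$$
Write $\pi\circ g^{-1/4}=(F',F'')$ with $F',F''$ valued in $\cc^p$. The holomorphic map $\kappa=(F',\ov{F'\circ\rho})$ satisfies $\kappa\rho=\rho_0\kappa$, and its components are
\begin{align*}
z_j&=i(\la_j^{-1/2}\xi_j+\la_j^{1/2}\eta_j)+O(2),\\
w_j&=-i(\la_j^{1/2}\xi_j+\la_j^{-1/2}\eta_j)+O(2).
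\end{align*}
It is invertible because $\la_j>1$. These formulas also give
$$
z_jw_j+\gamma_j(z_j^2+w_j^2)=c_j\zeta_j+O(3)=F_j''+O(3).
$$
Hence $E=F''\circ\kappa^{-1}$ defines a submanifold \eqref{M}, and $\pi_1\circ\kappa=\pi\circ g^{-1/4}$.

The fibers of $\pi$ are the orbits of the group of order $2^p$ generated by $J_1,\dots,J_p$. By the identity theorem, this is the group of deck transformations of $\pi$. Its elements whose fixed-point set is a hypersurface are the $J_j$. So $M$ satisfies condition D, and in the coordinates $(\xi,\eta)$ we have $\tau_{1j}=g^{1/4}J_jg^{-1/4}$. From \eqref{rev} and $\rho J=J\rho$ we get
$$
\tau_1=g^{1/2}J,\qquad\tau_2=\rho\tau_1\rho=Jg^{1/2},\qquad\sigma=g^1 .\qedhere
$$
\end{proof}

\section{Formal normal forms of the reversible map $\sigma$}\label{secformal}

The first lemma below produces one normal form. The second describes all the others.

\begin{lemma}\label{time}
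Let $\alpha(0)=\om$, and let $h$ be a formal series in $(\xi,\eta)$ with $h(0)=1$. Then $\exp(Y_\alpha/h)$ is formally conjugate to $N_\Om$ with $\Om=\alpha/[h]$.
\end{lemma}

\begin{proof}
The series $h/[h]-1$ has average zero, so it has the form $\sum_{P\neq Q}b_{PQ}\xi^P\eta^Q$. By non-resonance, $(P-Q)\cdot\alpha(\zeta)$ is a unit for $P\neq Q$. By \eqref{Y}, the series
$$
\theta=\sum_{P\neq Q}\frac{b_{PQ}\,\xi^P\eta^Q}{(P-Q)\cdot\alpha(\zeta)}
$$
satisfies $1+Y_\alpha\theta=h/[h]$. Take $\tilde\xi_j=e^{\alpha_j\theta}\xi_j$ and $\tilde\eta_j=e^{-\alpha_j\theta}\eta_j$ as new coordinates. Then $\tilde\xi_j\tilde\eta_j=\zeta_j$, and
$$
h^{-1}Y_\alpha\tilde\xi_j=h^{-1}\alpha_j(1+Y_\alpha\theta)\tilde\xi_j=\Om_j\tilde\xi_j,\qquad
h^{-1}Y_\alpha\tilde\eta_j=-\Om_j\tilde\eta_j .
$$
So $Y_\alpha/h$ becomes $Y_\Om$.
\end{proof}

\begin{lemma}\label{all}
Let $\Om(0)=\om$.

{\rm(i)} Suppose that $\sigma^*=\psi^{-1}N_\Om\psi$ has linear part $S$ and commutes with $S$. Then
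\begin{equation}\label{psi}
\psi\colon\xi_j'=a_j(\zeta)\xi_j,\quad\eta_j'=b_j(\zeta)\eta_j,
\end{equation}
and $\sigma^*=N_{\Om\circ\var}$ with $\var_j=a_jb_j\zeta_j$.

{\rm(ii)} If $N_\Om$ has a convergent Poincar\'e-Dulac normal form, then $\Om\circ\var$ converges for some formal map $\var$ of the form
\begin{equation}\label{phi}
\var_j(\zeta)=d_j(\zeta)\zeta_j,\qquad d_j(0)\neq0,\qquad1\leq j\leq p.
\end{equation}
\end{lemma}

\begin{proof}
(i) Each of $N_\Om$ and $\sigma^*$ is the product of $S$ and a map tangent to the identity that commutes with $S$. Acting by composition on $k$-jets of functions, the first factor is diagonalizable and the second is unipotent. So $S$ gives the semisimple part of both operators. By uniqueness of the Jordan decomposition, $\psi^{-1}S\psi=S$ up to order $k$, for every $k$.

A monomial $\xi^P\eta^Q$ in the $\xi_j$ component of $\psi$ therefore satisfies $\mu^{P-Q}=\mu_j$. By non-resonance it is $\xi_j$ times a monomial in $\zeta$. The $\eta_j$ component is treated in the same way, and we obtain \eqref{psi}. Since $N_{\Om\circ\var}$ preserves $\zeta$ and $\zeta\circ\psi=\var(\zeta)$, we have $\psi N_{\Om\circ\var}=N_\Om\psi$.

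(ii) After a linear conjugation, the convergent normal form has linear part $S$. By (i) it equals $N_{\Om\circ\var}$. So the series $e^{\Om_j\circ\var}$ converge, and so do their logarithms.
\end{proof}

\section{Divergence of all normal forms for $p\geq3$}\label{secdiv}

We now write down the example. For $n\geq1$, let $k_n$ be the least integer such that
$$
\delta_n:=k_n\om_1-n\om_2-\om_p>0 .
$$
Then $k_n\geq1$, $k_n\to\infty$ and $\delta_n\leq\om_1$. Put
\begin{gather*}
\alpha_1=\om_1-\zeta_1,\qquad\alpha_j=\om_j+\zeta_j\quad(1<j<p),\qquad\alpha_p=\om_p,\\
f=\sum_{n\geq1}\xi_1^{k_n}\eta_2^n,\qquad Z=Y_\alpha+f\,\pd_{\xi_p}-(f\circ J)\,\pd_{\eta_p},\qquad X=\frac Z{1+\xi_p\eta_p}.
\end{gather*}
The series $f$ converges on the unit polydisc, $f=O(2)$, and $J^*Z=-Z$. Hence $X$ is admissible. By Lemma~\ref{real}, the following proposition proves Theorem~\ref{main} for $p\geq3$, and with it Theorem~\ref{GS}.

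\begin{prop}\label{three}
No Poincar\'e-Dulac normal form of $\exp X$ converges.
\end{prop}

\begin{proof}
We first compute one normal form. Let $\Delta_n=\delta_n-k_n\zeta_1-n\zeta_2$. By \eqref{Y}, $Y_\alpha$ multiplies $\xi_1^{k_n}\eta_2^n$ by $\om_p+\Delta_n$. So the formal series
$$
u=\sum_{n\geq1}\frac{\xi_1^{k_n}\eta_2^n}{\Delta_n},\qquad v=u\circ J=\sum_{n\geq1}\frac{\eta_1^{k_n}\xi_2^n}{\Delta_n}
$$
satisfy
$$
Y_\alpha(\xi_p+u)=\om_p(\xi_p+u)+f,\qquad Y_\alpha(\eta_p+v)=-\om_p(\eta_p+v)-f\circ J .
$$
Let $\Phi$ replace $(\xi_p,\eta_p)$ by $(\xi_p+u,\eta_p+v)$ and leave the other coordinates unchanged. Since $\alpha$, $f$ and $f\circ J$ do not involve $\xi_p,\eta_p$, the two identities give $\Phi^*Z=Y_\alpha$. Thus $\Phi^*X=Y_\alpha/h$ with $h=1+(\xi_p+u)(\eta_p+v)$.

The series $\xi_pv$ and $\eta_pu$ have average zero. So has the product of the $n$th term of $u$ and the $m$th term of $v$, unless $n=m$. By Lemma~\ref{time}, $\exp X$ is formally conjugate to $N_\Om$, where
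\begin{equation}\label{Om}
\Om=\frac\alpha H,\qquad H=1+\zeta_p+A(\zeta_1,\zeta_2),\qquad A=\sum_{n\geq1}\frac{\zeta_1^{k_n}\zeta_2^n}{\Delta_n^2}.
\end{equation}

Next, we check that $A$ diverges. Since $\delta_n>0$, every term of $A$ has non-negative Taylor coefficients. Hence
$$
\frac{\zeta_1^{k_n}\zeta_2^n}{(\delta_n-k_n\zeta_1)^2}\prec A\qquad\text{for all }n .
$$
If $A$ converged on a polydisc centered at $0$, then all the left-hand sides would converge there. This is impossible, as they have poles along $\zeta_1=\delta_n/k_n$ and $\delta_n/k_n\to0$.

Finally, suppose that some normal form converges. By Lemma~\ref{all}, $\Om\circ\var$ converges for some $\var$ of the form \eqref{phi}. Then $H\circ\var=\om_p/(\Om_p\circ\var)$ converges, and so do
$$
\var_1=\om_1-(H\Om_1)\circ\var,\qquad\var_2=(H\Om_2)\circ\var-\om_2 .
$$
Restrict these series to the plane $\zeta_3=\dots=\zeta_p=0$. By \eqref{phi}, $(\var_1,\var_2)$ restricts to a germ of biholomorphism $\chi$ of $(\cc^2,0)$, and $\var_p$ restricts to $0$. So $H\circ\var$ restricts to $1+A\circ\chi$. Therefore $A\circ\chi$ converges, and hence so does $A$. This is a contradiction.
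\end{proof}

\begin{rem}
The example has non-degenerate twist, that is, $\Om'(0)$ is invertible. Indeed, by \eqref{Om}, $\zeta_1,\dots,\zeta_{p-1}$ and $\zeta_p+A$ are holomorphic functions of $\Om$, and $A=O(|\zeta|^2)$.
\end{rem}

\begin{rem}\label{literal}
The wording of \cite[Theorem 1.4]{GS14} could be read as also allowing maps $\sigma^*=\psi^{-1}N_\Om\psi$ that commute with $S$ but whose own linear part is not $S$. Such maps are again Poincar\'e-Dulac normal forms, so they diverge too.

To see this, note that $\psi S\psi^{-1}$ commutes with $N_\Om$. By Lemma~\ref{all} (i) it has the form \eqref{psi}, with $\Om\circ\var=\Om$. No column of $\Om'(0)$ vanishes, so $a_j(0)b_j(0)=1$ for all $j$. Hence $\psi'(0)^{-1}$ sends the $\xi_j$ and $\eta_j$ axes to two eigenlines of $S$ with reciprocal eigenvalues. The linear part of $\sigma^*$ is therefore of the form $\xi_j'=\nu_j\xi_j$, $\eta_j'=\nu_j^{-1}\eta_j$, and it commutes with every map of the form \eqref{psi}. The map $\sigma^*$ is of that form because it commutes with $S$.
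\end{rem}

\section{Divergence of all normal forms in $\cc^4$}\label{secfour}

When $p=2$ there is no third pair of coordinates to translate. Instead we rescale the two pairs by reciprocal factors, and we recover the divergent series from the critical values of $\Om$.

We may assume that $\om_1<\om_2$. In this section $n$ runs over the \emph{odd} positive integers. Let $k_n$ be the least integer such that
$$
\delta_n:=n\om_1+(2k_n-n)\om_2>0 .
$$
Then $1\leq k_n\leq n$ and $\delta_n\leq2\om_2$. Put
\begin{gather*}
t=\zeta_1\zeta_2,\qquad\alpha=(\om_1-t,\ \om_2),\\
m_n=\xi_1^n\xi_2^{k_n}\eta_2^{n-k_n},\qquad f=\sum_n(m_n-m_n\circ J),\\
Z=Y_\alpha+f\,(\xi_1\pd_{\xi_1}+\eta_1\pd_{\eta_1}-\xi_2\pd_{\xi_2}-\eta_2\pd_{\eta_2}),\qquad X=\frac Z{1+\zeta_1+\zeta_2}.
\end{gather*}
The series $f$ converges on the unit polydisc, $f=O(2)$, and $f\circ J=-f$. Hence $X$ is admissible. By Lemma~\ref{real}, the next proposition completes the proof of Theorem~\ref{main}.

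\begin{prop}\label{two}
No Poincar\'e-Dulac normal form of $\exp X$ converges.
\end{prop}

\begin{proof}
By \eqref{Y}, $Y_\alpha$ multiplies $m_n$ by $\delta_n-nt$ and $m_n\circ J$ by $-(\delta_n-nt)$. So $Y_\alpha u=f$ for
$$
u=\sum_n\frac{m_n+m_n\circ J}{\delta_n-nt}.
$$
Call a series \emph{balanced} if each of its monomials has the same degree in $(\xi_1,\eta_1)$ as in $(\xi_2,\eta_2)$. The series $t$, $f$ and $u$ are balanced, and every balanced series is invariant under
$$
\Phi\colon(\xi_1',\eta_1')=e^u(\xi_1,\eta_1),\qquad(\xi_2',\eta_2')=e^{-u}(\xi_2,\eta_2).
$$
Thus $Y_\alpha(e^u\xi_1)=(\alpha_1+f)e^u\xi_1=(Z\xi_1)\circ\Phi$, and the same computation applies to the other three coordinates. We obtain $\Phi^*Z=Y_\alpha$, and $\Phi^*X=Y_\alpha/h$ with $h=1+\zeta_1e^{2u}+\zeta_2e^{-2u}$.

Every monomial of $u$ has odd degree in $(\xi_1,\eta_1)$, so the odd powers of $u$ have average zero. Also, the average of a balanced series is a series in $t$. By Lemma~\ref{time}, $\exp X$ is formally conjugate to $N_\Om$, where
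$$
\Om=\frac{(\om_1-t,\ \om_2)}{1+(\zeta_1+\zeta_2)A(t)},\qquad A(t)=[\cosh2u],\qquad A(0)=1 .
$$
The coefficients of $u$ are non-negative, and $m_n\cdot(m_n\circ J)=t^n$. Hence
$$
\frac{t^n}{(\delta_n-nt)^2}\prec[u^2]\prec A(t)\qquad\text{for all odd }n.
$$
Since $\delta_n/n\to0$, the series $A$ diverges.

Suppose that some normal form converges. By Lemma~\ref{all}, $\Om\circ\var$ converges for some $\var$ of the form \eqref{phi}. Looking at $\Om_1/\Om_2$ and at $1/\Om_2$, we see that
$$
T=\var_1\var_2\qquad\text{and}\qquad G=(\var_1+\var_2)A(T)
$$
converge. We have
$$
dG\wedge dT=A(T)\,(\var_1-\var_2)\,d\var_1\wedge d\var_2 .
$$
So the Jacobian determinant of $(G,T)$ is a convergent series that equals $\var_1-\var_2$ times a formal unit. It vanishes at $0$ with non-zero differential. Let $c(s)$ be a holomorphic parametrization of its zero set, with $c(0)=0$ and $c'(0)\neq0$.

Then $\var_1\circ c$ and $\var_2\circ c$ are the same formal series $r(s)$, and $r'(0)\neq0$ because $\var'(0)$ is invertible. Since $(r/s)^2=(T\circ c)/s^2$ is a convergent unit, $r$ converges. Finally $G\circ c=2rA(r^2)$, so
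$$
2xA(x^2)=G\circ c\circ r^{-1}(x)
$$
converges. This contradicts the divergence of $A$.
\end{proof}

Both columns of $\Om'(0)$ now equal $-\om$. So Remark~\ref{literal} applies to this example too, although its twist is degenerate.

\end{document}
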